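\documentclass{amsart}

\usepackage{amsmath,amssymb}

\title[Order four via one definite lattice]{Order four automorphisms of K3 surfaces\\ via one definite lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Artebani and Sarti on the fixed loci of purely non-symplectic automorphisms of order four of K3 surfaces. Its three lists come from a single argument: the fixed locus prescribes the rank of an even definite lattice and bounds its determinant, and no such lattice has rank between $2$ and $6$ and determinant of absolute value at most $2$.
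\end{abstract}

\maketitle

\section*{Introduction}

Let $\sigma$ be an automorphism of order four of a complex K3 surface $X$. It is called \emph{purely non-symplectic} if it multiplies the holomorphic two-form by $\pm i$. Its fixed locus $\Fix(\sigma)$ then consists of isolated points and disjoint smooth curves, and one would like to know which configurations arise. The analogous question was answered in \cite{nikulinfactor} for involutions and in \cite{ast} for all prime orders. For order four, after special cases due to Sch\"utt \cite{Schuett} and Taki \cite{Taki}, the basic result is that of Artebani and Sarti \cite[Theorem 0.1]{AS}. Later, Brandhorst and Hofmann \cite{BH} determined the fixed loci for every order as part of a computer-aided classification.

The purpose of this paper is to give a simpler proof of the theorem of Artebani and Sarti. We keep their notation, and ``fixed'' always means fixed pointwise. The eigenvalues $1$ and $-1$ of $\sigma^*$ on $H^2(X,\IC)$ have multiplicities $r$ and $l$. The set $\Fix(\sigma)$ contains $n$ isolated points and $k$ rational curves, and $\alpha=\sum(1-g(D))$, where $D$ runs over the curves fixed by $\sigma$. Finally, $a$ counts the pairs of curves which are fixed by $\sigma^2$ and exchanged by $\sigma$.

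\begin{theorem}[Artebani--Sarti]\label{main}
Every purely non-symplectic automorphism $\sigma$ of order four of a K3 surface $X$ satisfies
$$n=2\alpha+4,\qquad r-l=4\alpha+2,$$
and has the following properties.
\begin{itemize}
\item If $\sigma$ fixes a curve of genus $g=1$, then any other curve fixed by $\sigma$ is rational and $(r,k,a)$ is one of
$$(6,0,0),\ (7,0,0),\ (8,0,1),\ (9,0,2),\ (10,0,3),\ (10,1,0).$$
\item If $\sigma$ fixes a curve of genus $g>1$, then any other curve fixed by $\sigma$ is rational and $(r,k,a,g)$ is one of
$$(1,0,0,3),\ (2,0,1,3),\ (4,0,0,2),\ (5,0,1,2),\ (6,0,2,2).$$
\item If $\sigma$ fixes a curve and $\sigma^2$ fixes only rational curves, then $(r,k,a)$ is one of
$$(10,1,0),\ (11,1,1),\ (12,1,2),\ (13,1,3),$$
$$(13,2,0),\ (14,2,1),\ (16,3,0),\ (19,4,0).$$
\end{itemize}
Each entry of the three lists is realized by a pair $(X,\sigma)$ such that $(\sigma^*)^2$ is the identity on $\Pic(X)$.
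\end{theorem}

In \cite{AS} the last condition is a standing hypothesis; we do not need it to obtain the lists. The proof given there treats the lists one at a time, through the singular fibers of invariant elliptic fibrations. The second list also requires Nikulin's classification of $2$-elementary lattices. For the third, two candidates are removed by going through the thirteen elliptic fibrations of Vinberg's K3 surface, classified in \cite{Nishiyama}.

We replace all of this by Proposition \ref{lattice}. Leaving aside the case $(6,0,0)$, it produces an even definite lattice $M$ with
$$\operatorname{rk}M=4+h-j,\qquad |\det M|\leq 2^{4-h-j},$$
where $h=g+a$ and $j+1$ is the number of curves fixed by $\sigma$. Such a lattice can exist only if $h+j\leq4$ and $hj\leq1$. The solutions of these inequalities give exactly the three lists, once three of them are discarded for trivial reasons.

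Several ingredients are known, and we reprove them in the form we need. The Lefschetz computations are those of \cite[\S1, \S4]{AS}. Lemma \ref{smith} belongs to Smith theory, which was applied to automorphisms of prime order in \cite{ast}. It is one half of a formula of Edmonds \cite{Edmonds} for four-manifolds, proved for rational surfaces by Bogomolov and Prokhorov \cite{BP} (see also \cite{Shinder}). The cycles in its proof are familiar in the topology of involutions, cf.\ \cite[Appendix A]{DeKh}. Lemma \ref{evenset} is the usual statement on even sets in a branch curve, a version of which is used in \cite[\S1]{AS}. The examples come from Kond\=o's families \cite{K1,K2} and from a Weierstrass family, as in \cite{AS}. What seems to be new is the lattice $M$, and the fact that it alone yields the classification. For order six, restrictions coming from eigenlattices are used as a sieve in \cite{Burek}. We do not consider the remaining types of fixed loci, which are the subject of \cite[Theorem 0.2]{AS}.

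In section 1 we prove the two formulas of Theorem \ref{main} and express all the invariants in terms of $g$, $j$ and $a$.

In section 2 we construct $M$ from the quotient of $X$ by $\sigma^2$.

In section 3 we deduce the three lists.

In section 4 we show that all their entries occur.

\section{The fixed locus}

Throughout the paper $\sigma$ is purely non-symplectic of order four and $\tau=\sigma^2$. The surface $X$ is projective, as is any K3 surface with a non-symplectic automorphism of finite order \cite[Theorem 3.1]{Nikulin1}. Passing to $\sigma^{-1}$ if necessary, we assume that $\sigma^*\omega_X=i\omega_X$, where $\omega_X$ spans $H^{2,0}(X)$. If $m$ is the multiplicity of the eigenvalue $i$ on $H^2(X,\IC)$, then
$$r+l+2m=22,\qquad m\geq1.$$

A finite order automorphism is linearizable at a fixed point. The tangent eigenvalues of $\tau$ at such a point are $(1,-1)$, so $\Fix(\tau)$ is a disjoint union of smooth curves. Those of $\sigma$ are $(1,i)$ on a fixed curve and $(-1,-i)$ at an isolated fixed point.

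\begin{pro}\label{lef}
We have $n=2\alpha+4$ and $r-l=4\alpha+2$.
\end{pro}
\begin{proof}
The alternating sum of the traces of $\sigma^*$ on the spaces $H^q(X,\mathcal O_X)$ is $1-i$. In the holomorphic Lefschetz formula \cite[\S4]{atiyahsinger}, an isolated point contributes $1/(2(1+i))=(1-i)/4$. A fixed curve $D$, for which $D^2=2g(D)-2$, contributes
$$\frac{1-g(D)}{1-i}-\frac{iD^2}{(1-i)^2}=-\frac{1-i}{2}\,(1-g(D)).$$
Hence $1=n/4-\alpha/2$. The topological Lefschetz formula reads $n+2\alpha=2+r-l$, and this gives the second relation.
\end{proof}

All but one of the cases of Theorem \ref{main} are covered by the following condition:
\begin{equation}\tag{$*$}\label{star}
\text{$\sigma$ fixes a curve $C$ of genus $g\geq0$, and the other curves fixed by $\tau$ are rational.}
\end{equation}

\begin{lemma}\label{two}
Assume that $\sigma$ fixes a curve $C$ of genus $g\geq1$ and that \eqref{star} fails. Then $g=1$, no other curve is fixed by $\sigma$, and $(r,k,a)=(6,0,0)$.
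\end{lemma}
\begin{proof}
Let $C'\neq C$ be a curve of positive genus fixed by $\tau$. The curves $C$ and $C'$ are disjoint and have non-negative self-intersection. By the Hodge index theorem $C^2=C'^2=0$, so both are fibers of the elliptic pencil $|C|$. Since $\tau$ acts as $-1$ on the normal bundle of $C$, it acts non-trivially on the base of the pencil, with two fixed points. Thus $\Fix(\tau)=C\cup C'$ and $k=a=\alpha=0$.

By Proposition \ref{lef} there are four isolated fixed points. They lie on $C'$, which is therefore not fixed by $\sigma$. Finally $0=\chi(\Fix(\tau))=2+r+l-2m$ gives $r+l=10$. As $r-l=2$, we get $r=6$.
\end{proof}

When \eqref{star} holds, we denote by $j$ the number of curves other than $C$ fixed by $\sigma$. Thus $\alpha=1-g+j$; moreover $k=j$ if $g>0$, and $k=j+1$ if $g=0$.

\begin{lemma}\label{num}
If \eqref{star} holds, then
\begin{align*}
l&=4+g+a-j, & m&=4+g-a-j,\\
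r&=10-3g+3j+a, & n&=6-2g+2j.
\end{align*}
\end{lemma}
\begin{proof}
A component of $\Fix(\tau)$ which is not fixed by $\sigma$ is rational. Either it is $\sigma$-invariant and contains exactly two fixed points of $\sigma$, or it belongs to one of the $a$ exchanged pairs and contains none. By the topological Lefschetz formula,
$$4a=\chi(\Fix(\tau))-\chi(\Fix(\sigma))=(2+r+l-2m)-(2+r-l),$$
that is, $l-m=2a$. Proposition \ref{lef} and $r+l+2m=22$ give $l+m=10-2\alpha$. This determines $l$ and $m$, and then Proposition \ref{lef} determines $r$ and $n$.
\end{proof}

\section{The anti-invariant lattice}

In this section we assume \eqref{star}. Let $\pi:X\to Y=X/\langle\tau\rangle$ be the quotient map. The surface $Y$ is smooth and projective. It is simply connected, because a loop based at a branch point lifts to a loop in $X$. It has no non-zero holomorphic two-form, because $\tau^*\omega_X=-\omega_X$. Hence $\Pic(Y)=H^2(Y,\IZ)$ is a unimodular lattice, which we identify with $H_2(Y,\IZ)$.

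The automorphism $\sigma$ induces an involution $\iota$ of $Y$, which fixes the curve $\pi(C)\cong C$ and acts as $-1$ on its normal bundle. We set
$$N=\{x\in\Pic(Y)\mid \iota^*x=-x\}.$$
This lattice has rank $l$, since $H^2(Y,\IQ)$ is the $\tau$-invariant part of $H^2(X,\IQ)$. It is negative definite, since it is orthogonal to an invariant ample class. It is also even: the class $K_Y$ is invariant, so $x^2\equiv x\cdot K_Y=0\pmod 2$ for $x\in N$.

\begin{lemma}\label{smith}
We have $|\det N|\leq 2^{l-2g}$.
\end{lemma}
\begin{proof}
As $N$ is primitive in a unimodular lattice, the orthogonal projection $x\mapsto(x-\iota^*x)/2$ maps $\Pic(Y)$ onto the dual lattice $N^\vee$. Hence $2N^\vee\subset N$. The cokernel $N^\vee/N$ of a Gram matrix of $N$ is thus killed by $2$, and $|\det N|=2^{l-b}$, where $b$ is the rank of that matrix modulo $2$. It suffices to find $2g$ elements of $N$ whose Gram matrix is invertible modulo $2$.

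Let $\gamma_1,\dots,\gamma_{2g}$ be a standard system of smooth simple loops on $\pi(C)$: the loops $\gamma_{2p-1}$ and $\gamma_{2p}$ meet transversally at one point, and there are no other intersections. Let $\rho$ be the reflection of $S^2$ in its equator. We construct smooth maps
$$s_p:S^2\to Y,\qquad s_p\circ\rho=\iota\circ s_p,$$
such that $s_p$ parametrizes $\gamma_p$ on the equator. The normal bundle of $\pi(C)$ is trivial over $\gamma_p$, so it has a nowhere vanishing section $\nu_p$ there. We choose these sections to be linearly independent over $\IR$ wherever two loops meet. Near the equator put $s_p(\theta,t)=\exp(t\nu_p(\theta))$, where $\theta$ is the longitude, $t$ is the latitude and $\exp$ refers to an $\iota$-invariant metric. Since $Y$ is simply connected, $s_p$ extends over the upper hemisphere, and by symmetry over the lower one. As $\rho$ reverses the orientation, the class $z_p=(s_p)_*[S^2]$ lies in $N$.

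For $p\neq q$, the choice of the sections makes $s_p$ and $s_q$ transversal where their equators meet. After a general small perturbation of the maps on the open upper hemispheres, repeated symmetrically on the lower ones, they are transversal everywhere. Then $z_p\cdot z_q$ has the parity of the number of elements of the finite set
$$\{(u,v)\in S^2\times S^2\mid s_p(u)=s_q(v)\}.$$
The involution $\rho\times\rho$ acts on this set. It fixes $(u,v)$ exactly when $u$ and $v$ both lie on the equator, so its fixed points correspond to the points of $\gamma_p\cap\gamma_q$. Therefore
$$z_p\cdot z_q\equiv\#(\gamma_p\cap\gamma_q)\pmod2.$$
Since $z_p^2$ is even, the Gram matrix of $z_1,\dots,z_{2g}$ reduces modulo $2$ to the standard symplectic matrix.
\end{proof}

Let $F_1,F_1',\dots,F_a,F_a'\subset Y$ be the images of the curves fixed by $\tau$ and exchanged by $\sigma$, with $\iota(F_p)=F_p'$. They are disjoint components of the branch curve of $\pi$. Each has self-intersection $-4$, since its pull-back is twice a $(-2)$-curve.

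\begin{lemma}\label{evenset}
No non-empty sum $B$ of distinct curves among the $F_p$ and $F_p'$ is divisible by $2$ in $\Pic(Y)$.
\end{lemma}
\begin{proof}
Suppose that $B-2D=\dv(\varphi)$ for a divisor $D$ and a rational function $\varphi$ on $Y$. All multiplicities of $\dv(\pi^*\varphi)$ are even and $\Pic(X)$ is torsion free, so $\pi^*\varphi$ is a square in $\IC(X)$. On the other hand $\varphi$ is not a square in $\IC(Y)$, as it has odd order along $B$. Hence $\IC(X)=\IC(Y)(\sqrt\varphi)$, and the branch curve of $\pi$ equals $B$. This is impossible, because the branch curve contains $\pi(C)$.
\end{proof}

\begin{pro}\label{lattice}
There is an even negative definite lattice $M$ of rank $l$ such that $|\det M|\leq2^{l-2g-2a}$.
\end{pro}
\begin{proof}
Let $M\subset N\otimes\IQ$ be generated by $N$ and the vectors $v_p=(F_p-F_p')/2$, for $1\leq p\leq a$. We have
$$v_p^2=-2,\qquad v_p\cdot v_q=0\ \text{ for } p\neq q,\qquad v_p\cdot x=F_p\cdot x\in\IZ\ \text{ for } x\in N.$$
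Thus $M$ is an even lattice. Clearly $2v_p\in N$, and by Lemma \ref{evenset} no non-empty sum of distinct $v_p$ belongs to $N$. Hence $[M:N]=2^a$ and $\det M=4^{-a}\det N$. We conclude by Lemma \ref{smith}.
\end{proof}

\section{The possible invariants}

We need one classical fact about lattices.

\begin{lemma}\label{milgram}
An even definite lattice $M$ with $|\det M|\leq2$ has rank congruent to $0$ or $\pm1$ modulo $8$.
\end{lemma}
\begin{proof}
Milgram's formula \cite[Appendix 4]{MH} states that a non-degenerate even lattice satisfies
$$\sum_{x\in M^\vee/M}e^{\pi i\,x^2}=\sqrt{|\det M|}\;e^{2\pi i\,\sign(M)/8}.$$
If $|\det M|=1$, the sum is $1$. If $|\det M|=2$, the non-zero class has $x^2\in\frac12+\IZ$, as the discriminant bilinear form is non-degenerate, so the sum is $1\pm i$.
\end{proof}

\begin{theorem}\label{class}
If \eqref{star} holds, then the invariants of $\sigma$ appear in Table \ref{tab}.
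\end{theorem}

\begin{table}[ht]
$$
\begin{array}{ccl|ccl}
g & j & a & n & k & r\\
\hline
3 & 0 & 0,1 & 0 & 0 & 1+a\\
2 & 0 & 0,1,2 & 2 & 0 & 4+a\\
\hline
1 & 0 & 0,1,2,3 & 4 & 0 & 7+a\\
1 & 1 & 0 & 6 & 1 & 10\\
\hline
0 & 0 & 0,1,2,3 & 6 & 1 & 10+a\\
0 & 1 & 0,1 & 8 & 2 & 13+a\\
0 & 2 & 0 & 10 & 3 & 16\\
0 & 3 & 0 & 12 & 4 & 19
\end{array}
$$
\caption{The invariants under condition $(*)$}\label{tab}
\end{table}

\begin{proof}
Put $h=g+a$. By Lemma \ref{num}, the lattice $M$ of Proposition \ref{lattice} has rank $4+h-j$ and
$$1\leq|\det M|\leq 2^{4-h-j}.$$
In particular $h+j\leq4$. Suppose that $hj\geq2$. Then $h+j\geq3$ and $|h-j|\leq2$. Thus $|\det M|\leq2$ and the rank of $M$ lies between $2$ and $6$, against Lemma \ref{milgram}. So we are in one of the following cases:
$$j=0,\ \ g+a\leq4;\qquad\quad j=g+a=1;\qquad\quad 1\leq j\leq4,\ \ g=a=0.$$
By Lemma \ref{num}, the triple $(g,j,a)=(4,0,0)$ would give $n=-2$, while $(0,4,0)$ and $(0,0,4)$ would give $m=0$. The remaining triples are those of the table, and the same lemma gives $n$ and $r$.
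\end{proof}

\section{Existence}

We first show that the condition on $\Pic(X)$ can be ignored when constructing examples. This is standard, cf.\ \cite[\S11]{DK}.

\begin{lemma}\label{deform}
Any pair $(X,\sigma)$ is equivariantly diffeomorphic to a pair $(X',\sigma')$, with $X'$ a K3 surface and $\sigma'$ purely non-symplectic, such that $(\sigma'^*)^2$ is the identity on $\Pic(X')$.
\end{lemma}
\begin{proof}
The automorphism $\sigma$ acts on the universal local deformation of $X$. By the local Torelli theorem \cite[Chapter VIII]{BHPV}, the period map identifies its base equivariantly with a neighborhood of $[\omega_X]$ in the quadric $\{w^2=0\}\subset\IP(H^2(X,\IC))$. The $i$-eigenspace $V$ of $\sigma^*$ is isotropic, so $\IP(V)$ lies in this quadric. Over a small ball around $[\omega_X]$ in $\IP(V)$, therefore, $\sigma$ acts on each fiber as a purely non-symplectic automorphism. An invariant connection shows that these fibers are equivariantly diffeomorphic.

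A non-zero integral class $x$ with $\tau^*x=-x$ is a real vector of the non-degenerate space $V\oplus\overline V$, hence it is not orthogonal to $V$. Choose a fiber $X'$ whose period avoids the countably many hyperplanes $x^\perp\cap\IP(V)$. Then $\Pic(X')$ contains no such class, so $y-\tau^*y=0$ for every $y\in\Pic(X')$.
\end{proof}

Only two singularities will appear in our models.

\begin{lemma}\label{local}
Let $\sigma(x,t,w)=(x,it,w)$ act on the minimal resolution of the singularity $w^2=t^4+x^\mu$, where $\mu=2$ (type $A_3$) or $\mu=3$ (type $E_6$). Then $\sigma$ fixes no exceptional curve. The number of pairs of exceptional curves fixed by $\tau$ and exchanged by $\sigma$ is $0$ if $\mu=2$, and $1$ if $\mu=3$.
\end{lemma}
\begin{proof}
If $\mu=2$ the equation is $uv=t^4$, with $u=w-x$ and $v=w+x$. The three exceptional curves have coordinates $u/t$, $u/t^2$ and $u/t^3$. Each of them is preserved by $\sigma$, and none is fixed.

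If $\mu=3$, blow up with weights $(4,3,6)$ for $(x,t,w)$. The exceptional curve $R$ is a projective line with coordinate $z=w/t^2$. The new surface has $A_2$ points at $z=\pm1$ and an $A_1$ point at $z=\infty$, and resolving them gives the three arms of the $E_6$ diagram with center $R$. Since $\sigma$ acts on $R$ by $z\mapsto-z$, it exchanges the two long arms. The involution $\tau$ fixes $R$, and so preserves all six curves. It does not fix the three curves meeting $R$, because $\Fix(\tau)$ is smooth; hence it has derivative $-1$ along each of them at both of its fixed points. As $\det d\tau=-1$, it fixes the end curves of the two long arms.
\end{proof}

\begin{example}[\textbf{the case $a=0$}]\label{quartic}
Let $Q=\{f(x_0,x_1,x_2)=0\}$ be a plane quartic with at most nodes. The quartic surface $t^4=f(x_0,x_1,x_2)$ has an $A_3$ point over each node and is smooth elsewhere, so its minimal resolution is a K3 surface. The automorphism $\sigma:t\mapsto it$ multiplies the residue two-form by $i$. On the quartic surface, $\sigma$ and $\tau$ both have fixed locus $t=0$. By Lemma \ref{local} we have $a=0$, and the curves fixed by $\sigma$ are the normalizations of the components of $Q$.

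Irreducible quartics with $0,1,2,3$ nodes give $j=0$ and $g=3,2,1,0$. General unions of a cubic and a line, of two conics, of a conic and two lines, and of four lines give $(g,j)=(1,1)$, $(0,1)$, $(0,2)$ and $(0,3)$ respectively. Condition \eqref{star} holds each time, so we obtain all the entries of Table \ref{tab} with $a=0$.
\end{example}

\begin{example}[\textbf{the case $a>0$}]\label{octic}
Let $f(x)$ be a polynomial of degree $8$ with $d$ double roots, $e$ triple roots and no other multiple roots. View $t$ as the fiber coordinate of $\mathcal O_{\IP^1}(2)$, compactified to the Hirzebruch surface $\mathbb F_2$ by the section $t=\infty$. The equation
$$w^2=t^4+f(x)$$
defines a double cover of $\mathbb F_2$ branched along a curve in $|-2K_{\mathbb F_2}|$. Its singularities are $d$ points of type $A_3$ and $e$ points of type $E_6$, as in Lemma \ref{local}. Its minimal resolution is a K3 surface, and $\sigma(x,t,w)=(x,it,w)$ multiplies the two-form $dx\wedge dt/w$ by $i$.

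The fixed locus of $\tau$ lies over $t=0$ and $t=\infty$. In the coordinates $s=1/t$ and $z=w/t^2$ we have
$$z^2=1+s^4f(x),\qquad \sigma(x,s,z)=(x,-is,-z).$$
So over $t=\infty$ there are two rational curves $z=\pm1$, fixed by $\tau$ and exchanged by $\sigma$. By Lemma \ref{local} we have $a=e+1$, and the curves fixed by $\sigma$ form the normalization of $w^2=f(x)$. In particular \eqref{star} holds.

If $f$ is not a square, it has $8-2d-2e>0$ roots of odd multiplicity, so $j=0$ and $g=3-d-e$. An entry of Table \ref{tab} with $j=0$ and $a>0$ is thus obtained for $d=4-g-a$ and $e=a-1$; this choice is possible because $2d+3e=5-2g+a\leq8$. The only other entry with $a>0$ is $(g,j,a)=(0,1,1)$. It is obtained for $d=4$, when $w^2=f(x)$ splits into two rational curves.
\end{example}

\begin{example}[\textbf{two elliptic curves}]\label{wei}
On the elliptic K3 surface $y^2=x^3+t^{12}+1$, the automorphism $\sigma(x,y,t)=(x,y,it)$ multiplies $dx\wedge dt/y$ by $i$ and fixes the smooth fiber $t=0$. The coordinates $(x/t^4,y/t^6,1/t)$ show that $\tau$ also fixes the smooth fiber $t=\infty$. By Lemma \ref{two}, $(r,k,a)=(6,0,0)$.
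\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
The two formulas are Proposition \ref{lef}. In each of the three situations of the theorem, either \eqref{star} holds or Lemma \ref{two} applies. Either way, the other curves fixed by $\sigma$ are rational. Lemma \ref{two} gives the entry $(6,0,0)$, and under \eqref{star} Theorem \ref{class} gives the remaining entries: the three blocks of Table \ref{tab} correspond to $g>1$, $g=1$ and $g=0$. Every entry occurs in Example \ref{quartic}, \ref{octic} or \ref{wei}. By Lemma \ref{deform} it also occurs with $(\sigma^*)^2$ equal to the identity on the Picard lattice.
\end{proof}

\end{document}
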